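\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\htau}{\widehat\tau}
\newcommand{\hsig}{\widehat\sigma}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\var}{var}

\begin{document}

\begin{center}
{\Large Exact and nearly uniformly most powerful inference\\ for covariate-adjusted win statistics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}
\noindent Win statistics summarize treatment effects on ordinal outcomes, and covariate adjustment makes them more precise. The accompanying tests rest on normal approximations that can fail at realistic sample sizes. In this article, we show that the approximation can be removed at almost no cost. We construct an explicit exact pivot for every bounded multi-sample U-statistic with a monotone kernel. This class contains the inverse probability weighting and overlap weighting win estimators with a saturated propensity score model. The resulting randomized test has size exactly $\alpha$ for all outcome distributions, with as few as two patients per sample. At every nondegenerate alternative, its power is within $C/m$ of that of the most powerful level-$\alpha$ test, where $m$ is the smallest sample size. A nonrandomized version gives confidence limits with guaranteed coverage that lie within $C/m$ of the Wald limits. We also prove that overlap weights are minimax among all pairwise balancing weights under no treatment effect. Finally, we obtain inference for augmented estimators that is exact for any fitted outcome model and semiparametrically efficient when that model is consistent.

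\section{Introduction}

Many randomized trials record the condition of each patient on an ordered scale. The win ratio (Pocock et al., 2012) and the win difference (Buyse, 2010) summarize such data by comparing every treated patient with every control. Cao et al.\ (2025) showed how to adjust these statistics for baseline covariates through inverse probability weighting (IPW), overlap weighting (OW) and their augmented versions. Their simulations also expose a weakness. With 200 patients, unequal allocation and a large outcome model, a nominal 5\% Wald test rejected a true null hypothesis about 18\% of the time. Later work has covered other designs and endpoints (Lou et al., 2026; Chen and Li, 2026; Zhang et al., 2026; Fang and Li, 2026), again with large-sample justification. A confirmatory trial needs both the precision of adjustment and an error rate that holds at its actual size.

The difficulty is present even without covariates, where it is known as the nonparametric Behrens--Fisher problem. A hypothesis about the win probability does not make the two arms exchangeable. Studentized and permutation tests of it are therefore valid only asymptotically (Brunner and Munzel, 2000; Chung and Romano, 2016). Schlag (2008) obtained a finite-sample test by matching the two arms at random, at some cost in power, and Xu and Tan (2026) give finite-sample bounds for binned data. More is known for the mean of a single bounded sample. Finite-sample validity is compatible there with first-order efficiency (Romano and Wolf, 2000; Vlassis and Thomas, 2026; Ming et al., 2026; Martinez-Taboada and Ramdas, 2026). Leave-one-out identities have been used to certify such tests (Zhu and Duchi, 2026) and to characterize those of exact size (\emph{Leave-one-out testing by betting}, 2026). These results concern sums of independent or martingale terms, whereas a weighted win statistic is a nonlinear function of several samples. To our knowledge, it has not been established how much power an exact test based on it must give up.

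We show that the loss is of order $1/m$ at most. Our contributions are as follows. First, we give a closed-form exact pivot for any bounded multi-sample U-statistic with a monotone kernel. It has no tuning parameters. The key step is an exchange inequality for random matchings. Second, we prove that its confidence limits differ from the Wald limits by $O(1/m)$, and that no valid test exceeds its power by more than $O(1/m)$ at any nondegenerate alternative. Third, we apply these results to covariate adjustment, and answer in a minimax sense the question of Cao et al.\ (2025) whether OW is optimal for pairwise estimands. The random matching device is Schlag's, and we claim no novelty for exact tests of a single mean.

Section 2 defines the estimands and the class of U-statistics. Section 3 presents the exact test and its optimality. Section 4 treats the choice of weights and augmented estimators. Section 5 gives a worked example and Section 6 a discussion. All proofs are in the Appendix.

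\section{Win estimands and weighting estimators}

\subsection{Notation and estimands}

For patient $i=1,\dots,n$, let $X_i$ be the covariates, $Z_i\in\{0,1\}$ the treatment and $Y_i=Y_i(Z_i)\in\{1,\dots,L\}$ the outcome, with larger values preferred. For $\kappa\in[0,1]$, put
\[
g_\kappa(y,y')=\one(y>y')+\kappa\one(y=y'),\qquad \tau=\E g_\kappa\{Y_i(1),Y_j(0)\},\quad i\ne j .
\]
With $\kappa=1/2$, the win difference is $2\tau-1$ and the win odds is $\tau/(1-\tau)$. If $\tau_1$ and $\tau_{-1}$ are the win and loss probabilities, then $\tau-\kappa=(1-\kappa)\tau_1-\kappa\tau_{-1}$. The win ratio is thus at most $\rho$ exactly when $\tau\le\kappa$ for $\kappa=\rho/(1+\rho)$. Inference on all three measures reduces to testing
\[
H_0:\tau\le t,\qquad 0<t<1 .
\]

\subsection{The balancing weights}\label{s:weights}

Let $S_i\in\{1,\dots,J\}$ be a stratum determined by $X_i$, and let $F_{zs}$ be the law of $Y(z)$ given $S=s$. We condition on all $(S_i,Z_i)$ and assume that the outcomes are then independent, with $Y_i\sim F_{Z_iS_i}$. For independently sampled patients, this holds under every design whose assignments depend only on the strata. Examples are simple randomization, permuted blocks and minimization over the stratifying factors. It also holds in observational studies that are unconfounded given $S$.

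Let $\omega_{ss'}\ge0$ sum to one and depend only on the $(S_i,Z_i)$. The weighted win estimand is
\begin{equation}\label{e:weighted}
\tau_\omega=\sum_{s,s'}\omega_{ss'}\iint g_\kappa\,dF_{1s}\,dF_{0s'} .
\end{equation}
Substituting empirical distributions for the $F_{zs}$ gives the weighting estimator of Cao et al.\ (2025) under a saturated propensity score model. Their tilting function $h$ corresponds to $\omega_{ss'}\propto h(s,s')N_sN_{s'}$, where $N_s=N_{1s}+N_{0s}$ and $N_{zs}$ counts the patients in arm $z$ of stratum $s$. IPW takes $h=1$, and OW takes $\omega_{ss'}\propto(N_{1s}N_{0s}/N_s)(N_{1s'}N_{0s'}/N_{s'})$. Thus \eqref{e:weighted} is their estimand evaluated at the observed covariate distribution. The unadjusted estimand is the case $J=1$. Strata with fewer than two patients in an arm receive weight zero and are dropped.

\subsection{Monotone U-statistics}

We work in the following generality. There are $d$ independent samples. Sample $s$ consists of independent real observations $W_{s1},\dots,W_{sn_s}$ with law $P_s$, and $m=\min_s n_s\ge2$. The kernel $g:\mathbb R^d\to[0,1]$ is measurable and nondecreasing in each argument, and
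\[
\tau=\E g(W_{11},\dots,W_{d1}).
\]
The estimand \eqref{e:weighted} has this form with $d=2J$. The kernel is $\sum\omega_{ss'}g_\kappa(y_s,y'_{s'})$, with the order of the control outcomes reversed.

A \emph{tuple} $\bi=(i_1,\dots,i_d)$ selects one observation from each sample. Write $g(\bi)$ for its kernel value and $\av$ for the average over all tuples. The estimator is $\htau=\av g(\bi)$. Let $\widehat r_s(i)$ be the average of $g(\bi)-\htau$ over tuples with $i_s=i$, and let $r_s(w)=\E(g\mid W_{s1}=w)-\tau$. The usual variance estimator and its target are
\[
\hsig^2=\sum_s\frac{\widehat v_s}{n_s},\quad \widehat v_s=\frac1{n_s}\sum_i\widehat r_s(i)^2,\qquad
\sigma^2=\sum_s\frac{v_s}{n_s},\quad v_s=\var r_s(W_{s1}).
\]

\section{Exact inference for win statistics}

\subsection{An exact pivot}

A \emph{random matching} is a sequence of disjoint tuples $\bi_1,\dots,\bi_m$, obtained by drawing $m$ indices without replacement from each sample independently. Let $\E^*$ average over matchings with the data fixed, and define
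\[
U_k=\E^*\prod_{l=1}^k g(\bi_l),\qquad V_k=\E^*\prod_{l=1}^k\{1-g(\bi_l)\},\qquad 0\le k\le m .
\]
These are unbiased for $\tau^k$ and $(1-\tau)^k$. When $d=1$ they are the symmetric polynomials used as e-values by Ming, Shen and Wang (see Ming et al., 2026, Section 2.2). A superscript $-\bi$ indicates that the observations in $\bi$ have been deleted. Put
\[
A_\bi=\sum_{k=0}^{m-1}\frac{U_k^{-\bi}}{t^{k+1}},\qquad B_\bi=\sum_{k=0}^{m-1}\frac{V_k^{-\bi}}{(1-t)^{k+1}} .
\]
They estimate truncated geometric series for $1/(t-\tau)$ and $1/(\tau-t)$, respectively. Our test rejects $H_0$ with probability
\begin{equation}\label{e:phi}
\varphi_\alpha=\alpha+\av\Big[\{g(\bi)-t\}\min\{\alpha A_\bi,\,(1-\alpha)B_\bi\}\Big].
\end{equation}

For a nonrandomized version, we continue the series $B_\bi$ geometrically:
\[
\widetilde B_\bi=\sum_{k=0}^{m-3}\frac{V_k^{-\bi}}{(1-t)^{k+1}}+\frac{V_{m-2}^{-\bi}}{(1-t)^{m-2}\,(U_1^{-\bi}-t)}
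\quad\text{if }U_1^{-\bi}>t,
\]
and $\widetilde B_\bi=\infty$ otherwise. Let $\bi^*$ select a largest observation from each sample. In a trial, this is the best treated patient and the worst control in each stratum. Define
\begin{equation}\label{e:p}
p(t)=\frac{\widetilde B_{\bi^*}}{A_{\bi^*}+\widetilde B_{\bi^*}},\qquad \htau_{\rm low}=\sup\{t\in(0,1):p(t)\le\alpha\},
\end{equation}
where $p(t)=1$ if $\widetilde B_{\bi^*}=\infty$, and $\sup\emptyset=0$.

\begin{theorem}[Exactness]\label{t:exact}
The following hold for all $P_1,\dots,P_d$ and all sample sizes with $m\ge2$.

(a) For every data set, $\alpha\mapsto\varphi_\alpha$ is continuous and nondecreasing, with $\varphi_0=0$ and $\varphi_1=1$.

(b) For $0<\alpha<1$, $\E\varphi_\alpha-\alpha$ has the sign of $\tau-t$. In particular, a draw from the distribution function $\alpha\mapsto\varphi_\alpha$ is exactly uniform when $\tau=t$.

(c) If $\tau\le t$, then $\Pp\{p(t)\le\alpha\}\le\alpha$. The function $p(t)$ is nondecreasing, and $\Pp(\htau_{\rm low}\le\tau)\ge1-\alpha$.
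\end{theorem}

Part (b) follows from the independence of $g(\bi)$ and $(A_\bi,B_\bi)$. The substance of the theorem is part (a), which says that the signed average in \eqref{e:phi} always gives a probability. The draw in (b) is a randomized $p$-value in the sense of Geyer and Meeden (2005). Upper limits follow by applying the theorem to $1-g$ with all orders reversed.

\begin{remark}
Exact size requires randomization, because the null hypothesis contains distributions under which the data are constant. The $p$-value \eqref{e:p} and the limit $\htau_{\rm low}$ are functions of the data alone.
\end{remark}

\subsection{Comparison with the Wald interval}

From now on $0<\alpha<1/2$, $\Phi$ is the standard normal distribution function, and $z=\Phi^{-1}(1-\alpha)$. The next result is deterministic.

\begin{theorem}[Agreement with the Wald procedure]\label{t:wald}
For $\epsilon>0$ there are $c,C>0$, depending only on $d,\epsilon,\alpha$, with the following property. Suppose $\epsilon\le\htau\le1-\epsilon$ and $\delta:=1/(m^2\hsig^3)\le c$.

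(a) $|\htau_{\rm low}-(\htau-z\hsig)|\le C\delta\hsig$.

(b) If $|\htau-t-z\hsig|\ge C\delta\hsig$, then $|\varphi_\alpha-\one(\htau-t>z\hsig)|\le\exp(-c/\delta^2)$.

\noindent In particular, $|\htau_{\rm low}-(\htau-z\hsig)|\le C/m$ whenever $m\hsig^2\ge\epsilon$.
\end{theorem}

The half-width $z\hsig$ is of order $m^{-1/2}$, so guaranteed coverage changes the interval only at the next order. The gain from adjustment is therefore retained. To see this, let $\rho_1(y)=\E g_\kappa\{y,Y(0)\}$ and $\rho_0(y)=\E g_\kappa\{Y(1),y\}$. In a trial with $N_{1s}/N_s\to\pi$, both IPW and OW give
\[
n\sigma^2\longrightarrow\frac{\E\var[\rho_1\{Y(1)\}\mid S]}{\pi}+\frac{\E\var[\rho_0\{Y(0)\}\mid S]}{1-\pi}.
\]
The unadjusted limit has unconditional variances in place of the conditional ones.

\subsection{Power}

\begin{theorem}[Uniformly most powerful up to $C/m$]\label{t:power}
For $\epsilon>0$ there is $C=C(d,\epsilon,\alpha)$ such that the following holds. Let $\varphi'$ be any test of level $\alpha$ for $H_0:\tau\le t$. Then, at every $(P_1,\dots,P_d)$ with $\tau>t$ and $m\sigma^2\ge\epsilon$,
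\[
\E\varphi_\alpha\ \ge\ \E\varphi'-\frac Cm .
\]
\end{theorem}

The competitor may be chosen with full knowledge of the alternative. In Section \ref{s:weights}, level and power are both conditional on the strata and assignments. At a conventional design point, $1/m$ is the order of the power gained by adding one patient to each sample. In this sense the test has bounded deficiency (Hodges and Lehmann, 1970). Exact size is essential to the proof, since a test that is conservative by $m^{-1/2}$ generally loses power of that order. The passage from a shift in the statistic to a squared loss in power follows Bickel, Chibisov and van Zwet (1981).

\subsection{Closed-form computation}

For two samples, $U_k=R_k/\{\binom{n_1}{k}(n_2)_k\}$, where $(n)_k$ is a falling factorial. Here $R_k$ sums the product of scores over all sets of $k$ disjoint treated--control pairs. These rook numbers obey a simple recursion. Start from $R=(1,0,0,\dots)$ and pass through the outcome levels in increasing order. At a level with $x$ treated patients, $y$ controls and $b$ controls below it, form the new vector by adding
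\[
R_k\binom xi(y)_i\,\kappa^i\binom{x-i}{j}(b-k)_j
\]
to entry $k+i+j$, for all feasible $i,j,k$. The indices $i$ and $j$ count new ties and new wins. Reversing the levels and replacing $\kappa$ by $1-\kappa$ gives $V_k$. Thus \eqref{e:p} takes $O(n^3)$ arithmetic operations, or $O(n^2)$ without ties.

\section{Optimal weights and augmented estimators}

\subsection{Optimality of overlap weighting}

In observational studies, different tilting functions give different estimands and different variances. For mean differences, OW minimizes the covariate-conditional variance under homoscedasticity (Crump et al., 2009; Li, Morgan and Zaslavsky, 2018). For win estimands, the quantity being averaged depends on the weights themselves, so that argument does not apply directly.

Let $X$ have an arbitrary law $\mu$, let $0<e(x)<1$ be the propensity score, and put $o=e(1-e)$. Let $h\ge0$ be symmetric with $\iint h\,d\mu\,d\mu=1$. Suppose both potential outcomes have law $F_x$ given $X=x$, and put $G_x(y)=\int g_{1/2}(y,y')F_x(dy')$. Define
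\[
\mathcal V(h,F)=\int\frac1{o(x)}\var_{Y\sim F_x}\Big\{\int h(x,x')G_{x'}(Y)\,\mu(dx')\Big\}\,\mu(dx).
\]
This is the pairwise form of the covariate-conditional variance criterion. With the empirical stratum proportions and fitted propensity scores, it equals $n\sigma^2$.

\begin{theorem}[Overlap weights are minimax]\label{t:ow}
Let $L\ge2$. For every $h$,
\[
\sup_F\mathcal V(h,F)\ \ge\ \frac{1-L^{-2}}{12\,\E o(X)} .
\]
Equality holds for $h(x,x')\propto o(x)o(x')$. Up to null sets, no other tilting function of product form attains it.
\end{theorem}

No homoscedasticity is assumed, and the competing tilting functions need not be products. The theorem concerns the variance under no treatment effect, which is the variance that governs local power.

\subsection{Augmented estimators with an arbitrary outcome model}

We now return to the population estimand, with unrestricted covariates and simple randomization with probability $\pi$. In this subsection $g_\kappa$ may be replaced by any measurable comparison score in $[0,1]$, monotone or not.

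Use the first $N$ patients to fit, by any method, a function $\widehat u$ of $x$ with values in $[-\pi,1-\pi]$. Divide the remaining patients, in order of enrollment, into $m\ge2$ blocks. Each block has $k_1$ treated patients and $k_0$ controls, with $k_1$ and $k_0$ as large as possible. Let $T_l\in[-1,2]$ be the average of
\[
g_\kappa(Y_i,Y_j)-\widehat u(X_i)+\widehat u(X_j)
\]
over treated $i$ and control $j$ in block $l$. Apply Section 3 with $d=1$ to the kernel values $(T_l+1)/3$ and null value $(t+1)/3$, and transform the limit back. If $k_1k_0=0$, take $\varphi_\alpha=\alpha$ and the limit $0$. Write $\overline T$ for the mean of the $T_l$, and
\[
\Sigma(u)=\frac{\var[\rho_1\{Y(1)\}-u(X)]}{\pi}+\frac{\var[\rho_0\{Y(0)\}+u(X)]}{1-\pi}.
\]

\begin{theorem}[Exact augmented inference]\label{t:aug}
(a) For every $n$, every distribution and every fitting method, the test has rejection probability exactly $\alpha$ when $\tau=t$ and at most $\alpha$ when $\tau<t$. The lower limit has coverage at least $1-\alpha$.

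(b) Suppose $N=o(n)$ and $n^{3/4}\ll m\ll n$. Suppose $\widehat u\to u$ in $L^2$ in probability, with $\Sigma(u)>0$. Then $\sqrt n(\overline T-\tau)\to\mathcal N\{0,\Sigma(u)\}$ in distribution, and the lower limit is $\overline T-z\{\Sigma(u)/n\}^{1/2}+o_p(n^{-1/2})$.

(c) Let $\mu_a(x)=\E[\rho_a\{Y(a)\}\mid X=x]$ for $a=0,1$. If $u=(1-\pi)\mu_1-\pi\mu_0$, then $\Sigma(u)$ is the semiparametric efficiency bound.
\end{theorem}

A poor or overfitted outcome model can thus lengthen the interval, but it cannot inflate the error rate. Blocking is a general device, and other efficient one-sample bounds could be used with it. It gives first-order efficiency only, whereas Theorems \ref{t:wald} and \ref{t:power} use all pairwise comparisons to reach order $1/m$.

\section{An illustrative calculation}

Take ten patients per arm. Every control has outcome 2, and each treated patient has outcome 1 or 3 with probability $1/2$, so that $\tau=1/2$. The one-sided Wald test at level 2.5\% rejects when at least eight treated patients have outcome 3. Its true size is $56/1024$, or 5.5\%.

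Suppose exactly eight do. After deleting $\bi^*$, we have $U_k^{-\bi^*}=\binom7k/\binom9k$ and $V_k^{-\bi^*}=\binom2k/\binom9k$. At $t=1/2$ this gives $A_{\bi^*}=484/9$ and $\widetilde B_{\bi^*}=28/9$. Hence $p(1/2)=56/1024$, the exact binomial $p$-value. Formula \eqref{e:phi} gives $\varphi_{0.025}=73/225$ here, one above eight, and zero below eight. Its size is $(11+45\times73/225)/1024=0.025$. The general formula recovers the optimal binomial test without being told that the problem is binomial.

\section{Discussion}

We have shown that weighted win statistics admit exact tests whose power is within $O(1/m)$ of the best possible. The proofs use only boundedness and monotonicity. They therefore also cover continuous outcomes, fully observed lexicographic endpoints and stratified mean differences.

Several limitations remain. The $O(1/m)$ results require discrete strata and condition on their observed proportions, and their constants depend on the number of strata. They do not cover a logistic propensity score model with continuous covariates. For that setting and the population estimand we prove exactness with first-order efficiency only. With several strata, the analogue of our recursion must track counts from every sample, and its cost grows quickly. We have not run simulations or evaluated the constants. Estimands defined in the absence of censoring are outside our scope. A natural next question is whether \eqref{e:phi} can be modified to keep the $O(1/m)$ guarantee for kernels that are not monotone.

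\appendix
\section{Proof of Theorem \ref{t:exact}}

Write $\bi\le\bi'$ if each observation in $\bi$ is at most the corresponding one in $\bi'$. We use two standard facts.
\begin{itemize}
\item[(H)] Two bounded nondecreasing functions of independent random variables have nonnegative covariance (Harris, 1960).
\item[(NA)] The values drawn in a random matching are negatively associated. That is, nondecreasing functions of disjoint sets of them have nonpositive covariance. This holds for sampling without replacement and is preserved under independent unions (Joag-Dev and Proschan, 1983).
\end{itemize}
Deleting a larger observation leaves smaller data behind. Hence $U_k^{-\bi}$ and $A_\bi$ are nonincreasing in $\bi$, while $V_k^{-\bi}$, $B_\bi$ and $\widetilde B_\bi$ are nondecreasing.

Put $a_l=g(\bi_l)/t$ and $b_l=\{1-g(\bi_l)\}/(1-t)$. Given $\bi_1$, the other tuples form a random matching of the remaining data. So, for $0\le k\le m-1$,
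\begin{align}
\av\Big[\{g(\bi)-t\}\frac{U_k^{-\bi}}{t^{k+1}}\Big]&=\E^*\{(a_1-1)a_2\cdots a_{k+1}\}=\frac{U_{k+1}}{t^{k+1}}-\frac{U_k}{t^k},\label{e:telU}\\
\av\Big[\{g(\bi)-t\}\frac{V_k^{-\bi}}{(1-t)^{k+1}}\Big]&=\E^*\{(1-b_1)b_2\cdots b_{k+1}\}=\frac{V_k}{(1-t)^k}-\frac{V_{k+1}}{(1-t)^{k+1}}.\label{e:telV}
\end{align}

\begin{lemma}[Exchange inequality]\label{l:swap}
If $\psi$ is nondecreasing and $f\ge0$, then
\[
\E^*\big[\psi(\bi_1)\{g(\bi_1)-g(\bi_2)\}f(\bi_3,\dots,\bi_m)\big]\ge0 .
\]
\end{lemma}

\begin{proof}
Condition on $\bi_3,\dots,\bi_m$ and, in each sample, on the unordered pair of indices used by $\bi_1$ and $\bi_2$. Order each pair by its observed values, breaking ties arbitrarily. Then $\bi_1$ is uniform on a cube $\{0,1\}^d$ and $\bi_2$ is the opposite corner. Both $\psi(\bi_1)$ and $g(\bi_1)-g(\bi_2)$ are nondecreasing on the cube, and the latter has mean zero. Apply (H).
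\end{proof}

\begin{lemma}\label{l:key}
If $\psi\ge0$ is nondecreasing and $\chi\ge0$ is nonincreasing, then
\[
\av[\{g(\bi)-t\}A_\bi\psi(\bi)]\ge-\av\psi,\qquad \av[\{g(\bi)-t\}B_\bi\chi(\bi)]\le\av\chi .
\]
\end{lemma}

\begin{proof}
Let $M_k=\E^*\{\psi(\bi_1)a_1\cdots a_k\}$ and $Q_k=\E^*\{\psi(\bi_1)a_2\cdots a_{k+1}\}$. The first average equals
\[
\sum_{k=0}^{m-1}(M_{k+1}-Q_k)=M_m-Q_0+\sum_{k=1}^{m-1}(M_k-Q_k).
\]
Here $M_m\ge0$ and $Q_0=\av\psi$. For $1\le k\le m-1$, exchangeability of $\bi_2,\dots,\bi_m$ gives
\[
M_k-Q_k=\E^*\{\psi(\bi_1)(a_1-a_2)a_3\cdots a_{k+1}\},
\]
which is nonnegative by Lemma \ref{l:swap}. The second inequality is the first applied to $1-g$ and $1-t$ with all orders reversed.
\end{proof}

\emph{Part (a).} The values at $\alpha=0$ and $\alpha=1$ are immediate. The ratio $q_\bi=B_\bi/(A_\bi+B_\bi)$ is nondecreasing in $\bi$. The minimum in \eqref{e:phi} is $\alpha A_\bi$ if $q_\bi\ge\alpha$, and $(1-\alpha)B_\bi$ otherwise. Thus $\varphi_\alpha$ is continuous and piecewise linear in $\alpha$. Away from the finitely many $q_\bi$, Lemma \ref{l:key} gives
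\begin{align*}
\frac{d\varphi_\alpha}{d\alpha}&=1+\av[\{g(\bi)-t\}A_\bi\one(q_\bi>\alpha)]-\av[\{g(\bi)-t\}B_\bi\one(q_\bi<\alpha)]\\
&\ge1-\av\one(q_\bi>\alpha)-\av\one(q_\bi<\alpha)=0 .
\end{align*}

\emph{Part (b).} For fixed $\bi$, the value $g(\bi)$ is independent of $(A_\bi,B_\bi)$. Hence
\[
\E\varphi_\alpha-\alpha=(\tau-t)\,\E\min\{\alpha A_\bi,(1-\alpha)B_\bi\},
\]
and the last expectation is positive and finite.

\emph{Part (c).} Define $\widetilde\varphi$ by \eqref{e:phi} with $\widetilde B_\bi$ in place of $B_\bi$. As in (b), $\E\widetilde\varphi\le\alpha$ when $\tau\le t$. Lemma \ref{l:key} with $\psi=\min\{\alpha,(1-\alpha)\widetilde B_\bi/A_\bi\}$ shows that $\widetilde\varphi\ge0$. By Markov's inequality, it suffices to show that $\widetilde\varphi\ge1$ when $p(t)\le\alpha$.

In that event, monotonicity in $\bi$ shows that every $\widetilde B_\bi$ is finite and that $(1-\alpha)\widetilde B_\bi\le\alpha A_\bi$. The function $\psi(\bi)=1/(U_1^{-\bi}-t)$ is then positive and nondecreasing. By \eqref{e:telV},
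\[
\av[\{g(\bi)-t\}\widetilde B_\bi]=1-\frac{V_{m-2}}{(1-t)^{m-2}}+\E^*[\psi(\bi_1)\{g(\bi_1)-t\}b_2\cdots b_{m-1}] .
\]
By Lemma \ref{l:swap}, replacing $g(\bi_1)$ by $g(\bi_m)$ does not increase the last term. Now condition on $\bi_1$. The value $g(\bi_m)$ is nondecreasing in the drawn values and $b_2\cdots b_{m-1}$ is nonincreasing, so their covariance is nonnegative by (NA). Also $\E^*\{g(\bi_m)-t\mid\bi_1\}=1/\psi(\bi_1)$. The last term is therefore at least $\E^*(b_2\cdots b_{m-1})=V_{m-2}/(1-t)^{m-2}$. So the display is at least one, and $\widetilde\varphi\ge\alpha+(1-\alpha)=1$.

Finally, $A_\bi$ decreases in $t$ and $\widetilde B_\bi$ does not, so $p(t)$ is nondecreasing. If $0<\tau<1$, then $\htau_{\rm low}>\tau$ implies $p(\tau)\le\alpha$, which proves coverage. If $\tau=0$, then $p\equiv1$ almost surely. The case $\tau=1$ is trivial. \qed

\section{Proof of Theorem \ref{t:wald}}

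Constants depend only on $d,\epsilon,\alpha$, and $\delta$ is taken sufficiently small. Since $\hsig^2\le d/m$,
\begin{equation}\label{e:small}
\hsig+(m\hsig)^{-1}+m^{-1/2}\le C\delta .
\end{equation}

\emph{Step 1: expansion of $U_k$.} Let $k\le c_1m$ with $c_1$ small, and let $\Omega$ be the set of tuples disjoint from $\bi_1,\dots,\bi_k$. Let $i_{ls}$ be the $s$th index of $\bi_l$. Removing $k$ indices changes the uniform law on each sample by $O(k/m)$ in total variation. The average of $g$ is linear in each of these laws, so
\begin{equation}\label{e:remain}
\av_\Omega g=\htau-\sum_s\frac1{n_s}\sum_{l\le k}\widehat r_s(i_{ls})+O(k^2/m^2).
\end{equation}
In particular $\av_\Omega g\ge\epsilon/2$, and by induction $U_k>0$.

Let $\E_k$ be expectation under the matching law reweighted by $\prod_{l\le k}g(\bi_l)/U_k$. Then $U_{k+1}/U_k=\E_k\av_\Omega g$. Under $\E_k$, given the other $k-1$ tuples, $\bi_l$ has law proportional to $g$ on the tuples disjoint from them. Hence
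\[
\E_k\widehat r_s(i_{ls})=\frac{\av\{g(\bi)\widehat r_s(i_s)\}}{\htau}+O(k/m)=\frac{\widehat v_s}{\htau}+O(k/m).
\]
Substituting in \eqref{e:remain} gives $U_{k+1}/U_k=\htau-k\hsig^2/\htau+O(k^2/m^2)$. Put $\eta=\hsig/\htau$ and $x=k\eta$. Taking logarithms, summing over $k$ and using \eqref{e:small}, we obtain
\begin{equation}\label{e:gauss}
\log(U_k/\htau^k)=-x^2/2+O\{\delta(x+x^3)\}.
\end{equation}

\emph{Step 2: large $k$.} Let $k_0=\lfloor c_0/(\delta\eta)\rfloor$. Since $1/(\delta\eta)\le dm$, a small $c_0$ ensures that $k_0\le c_1m$ and that the cubic error in \eqref{e:gauss} is at most $x^2/4$ for $k\le k_0$. By (NA), $U_{j+k}\le U_jU_k$ and $U_k\le\htau^k$. Therefore
\begin{equation}\label{e:tail}
U_k/\htau^k\le(U_{k_0}/\htau^{k_0})^{\lfloor k/k_0\rfloor}\le\exp(-cx/\delta),\qquad k_0<k\le m .
\end{equation}
In this range $x\ge c_0/\delta$. The same bounds hold for $V_k$, with $1-\htau$ in place of $\htau$.

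\emph{Step 3: the two series.} Let $w=(\htau-t)/\hsig$ with $|w|\le2z+1$. Then $(\htau/t)^k=\exp\{wx+O(\delta x)\}$. By \eqref{e:gauss} and \eqref{e:tail}, comparison with a Riemann sum of mesh $\eta=O(\delta)$ gives
\[
\hsig\sum_{k=0}^m\frac{U_k}{t^{k+1}}=\int_0^\infty e^{wx-x^2/2}\,dx+O(\delta)=\frac{\Phi(w)}{\Phi'(w)}+O(\delta).
\]
Deleting a tuple changes $\htau$ by $O(1/m)$ and $\hsig^2$ by $O(1/m^2)$. By \eqref{e:small}, it changes $w$ and $\log\hsig$ by $O(\delta)$. Applying the display to the deleted data, and also to $1-g$, we get for $|w|\le2z$ and all $\bi$
\[
\hsig A_\bi=\frac{\Phi(w)}{\Phi'(w)}+O(\delta),\qquad \hsig B_\bi=\frac{\Phi(-w)}{\Phi'(w)}+O(\delta).
\]
If $z/2\le w\le2z$, then $U_1^{-\bi}-t\ge z\hsig/4$, and \eqref{e:tail} gives $\hsig|\widetilde B_\bi-B_\bi|=O(\delta)$. On this range, $p(t)$ and all the $q_\bi$ therefore equal $\Phi(-w)+O(\delta)$.

\emph{Step 4: conclusion.} These quantities are nondecreasing in $t$. So they are all below $\alpha$ when $w\ge z+C\delta$, and all above $\alpha$ when $w\le z-C\delta$. This proves (a).

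In the first case, \eqref{e:telV} gives $\varphi_\alpha=1-(1-\alpha)V_m/(1-t)^m$, with $1-t>1-\htau$. In the second, \eqref{e:telU} gives $\varphi_\alpha=\alpha U_m/t^m$, with $(\htau/t)^m\le e^{(z+1)m\eta}$. In both cases \eqref{e:tail} proves (b).

Finally, $\widehat v_s\le\htau(1-\htau)$. So $m\hsig^2\ge\epsilon$ implies $\htau(1-\htau)\ge\epsilon/d$, $\delta\le\epsilon^{-3/2}m^{-1/2}$ and $\delta\hsig\le1/(\epsilon m)$. The last assertion follows for large $m$, and for the remaining $m$ by increasing $C$. \qed

\section{Proof of Theorem \ref{t:power}}

We may assume $m$ is large. Note that $\epsilon/m\le\sigma^2\le d/m$. Put
\[
\gamma=\frac{\tau-t}\sigma,\qquad x=(z-\gamma)\sigma,\qquad H=\sum_s\frac1{n_s}\sum_ir_s(W_{si}),
\]
\[
\Delta=|\htau-\tau-H|+z|\hsig-\sigma|+C_1/m .
\]
Then $\htau-t-z\hsig$ differs from $H-x$ by at most $\Delta-C_1/m$. For large $C_1$, Theorem \ref{t:wald}(b) therefore gives
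\begin{equation}\label{e:agree}
|\varphi_\alpha-\one(H>x)|\le e^{-cm}\qquad\text{if }\hsig\ge\sigma/2\text{ and }|H-x|>\Delta .
\end{equation}

\emph{Step 1: splitting the remainder.} Divide each sample into $2d+2$ groups of nearly equal size, labeled $1,\dots,2d+2$. We claim that $\Delta\le\sum_{j=1}^{D}\Delta_j$, where $D$ depends only on $d$, each $\Delta_j$ involves observations with at most $2d$ labels, and
\begin{equation}\label{e:mom}
\E\Delta_j^q\le C_qm^{-q}\qquad\text{for every even }q .
\end{equation}

By the Hoeffding decomposition, $\htau-\tau-H$ is a sum of averages of bounded kernels. Each kernel involves at least two samples and integrates to zero in each argument. Split each average according to the labels of its indices. In the $q$th moment of a piece, a product has mean zero unless every observation in it occurs at least twice. Counting such products gives \eqref{e:mom}.

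Next, $\widehat v_s$ is the difference of two averages of $g(\bi)g(\bi')$, one over pairs with $i_s=i'_s$ and one over all pairs. Other coincidences between indices have frequency $O(1/m)$, so $\E\widehat v_s=v_s+O(1/m)$. Split both averages by labels and center each piece. Changing one observation in sample $s'$ changes a piece by $O(1/n_{s'})$, so McDiarmid's inequality bounds its $q$th moment by $C_qm^{-q/2}$. The claim follows because $|\hsig-\sigma|\le Cm^{-1/2}\sum_s|\widehat v_s-v_s|$.

\emph{Step 2: anticoncentration.} We show that
\begin{equation}\label{e:anti}
\E\{\Delta\,\one(|H-x|\le\Delta\le\sigma)\}\le\frac{Ce^{-c\gamma^2}}{m^2\sigma}.
\end{equation}
Since $\Delta\le D\max_j\Delta_j$, it suffices to bound $\E[\Delta_j\one\{|H-x|\le\min(D\Delta_j,\sigma)\}]$ for each $j$. Write $H=H_0+H_1+H_2$, where $H_1$ and $H_2$ collect the terms from two labels not used by $\Delta_j$. Each of $H_1,H_2$ has variance at least $c\sigma^2$ and summands bounded by $1/m$. The Berry--Esseen theorem gives
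\[
\sup_y\Pp(|H_a-y|\le u)\le C(u+1/m)/\sigma,\qquad a=1,2 .
\]
If $|H-x|\le\sigma$, then $|H_b|\ge(\gamma-z-1)_+\sigma/3$ for some $b\in\{0,1,2\}$. Call this event $E_b$. Hoeffding's inequality gives $\Pp(E_b)\le Ce^{-c\gamma^2}$. For each $b$, choose $a\in\{1,2\}\setminus\{b\}$ and integrate over $H_a$ first. This leaves $C\sigma^{-1}\E\{\Delta_j(\Delta_j+1/m)\one(E_b)\}$. The Cauchy--Schwarz inequality and \eqref{e:mom} now give \eqref{e:anti}.

\emph{Step 3: distant alternatives.} Suppose $\gamma\ge K\sqrt{\log m}$, with $K$ a large constant. By Hoeffding's inequality, $\Pp(H\le x+\sigma)\le C/m$. By \eqref{e:mom}, $\Pp\{\Delta>\min(z,1)\sigma/2\}\le C/m$. Outside these two events, \eqref{e:agree} applies with $H>x$. Hence $\E\varphi_\alpha\ge1-C/m$.

\emph{Step 4: other alternatives.} Suppose $0<\gamma<K\sqrt{\log m}$. Define $P_s^\lambda(dw)\propto e^{-\lambda r_s(w)/n_s}P_s(dw)$. The joint law of the tilted data has density proportional to $e^{-\lambda H}$. Because $\tau$ is linear in each $P_s$,
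\[
\tau(P^\lambda)=\tau-\lambda\sigma^2+O(\lambda^2/m^2),\qquad 0\le\lambda\le m .
\]
At $\lambda=2\gamma/\sigma$ this is below $t$. By continuity, $\tau(P^\lambda)=t$ for some $\lambda\in(0,2\gamma/\sigma]$.

Under this $P^\lambda$, the test $\varphi_\alpha$ rejects with probability exactly $\alpha$, and $\varphi'$ with probability at most $\alpha$. Thus $\E\{(\varphi'-\varphi_\alpha)e^{-\lambda H}\}\le0$. Put $\Lambda=1-e^{-\lambda(H-x)}$, which has the sign of $H-x$. Then
\[
\E(\varphi'-\varphi_\alpha)\le\E\{(\varphi'-\varphi_\alpha)\Lambda\}\le\E\{|\one(H>x)-\varphi_\alpha|\,|\Lambda|\}.
\]
Hoeffding's lemma gives $\E\Lambda^2\le e^{C(1+\gamma^2)}\le m^{C}$. Let $\mathcal G$ be the event $\Delta\le\min(z,1)\sigma/\{2(1+\gamma)\}$. By \eqref{e:mom}, $\Pp(\mathcal G^c)$ decays faster than any power of $m$. By the Cauchy--Schwarz inequality, $\mathcal G^c$ contributes at most $C/m$.

On $\mathcal G$ we have $\hsig\ge\sigma/2$ and $\lambda\Delta\le1$. By \eqref{e:agree}, the part of $\mathcal G$ with $|H-x|>\Delta$ contributes at most $m^Ce^{-cm}$. On the remaining part, $|\Lambda|\le2\lambda\Delta$. By \eqref{e:anti}, it contributes at most $C\gamma e^{-c\gamma^2}/(m^2\sigma^2)\le C/m$. \qed

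\section{Proofs of Theorems \ref{t:ow} and \ref{t:aug}}

\emph{Theorem \ref{t:ow}.} Let $Y$ have category probabilities $p_1,\dots,p_L$, and let $G(y)=\sum_{l<y}p_l+p_y/2$. Partition $[0,1]$ into consecutive intervals of lengths $p_l$. A uniform variable has conditional mean $G(l)$ and conditional variance $p_l^2/12$ on the $l$th interval. Hence
\begin{equation}\label{e:mid}
\var G(Y)=\Big(1-\sum_lp_l^3\Big)\Big/12\le(1-L^{-2})/12,
\end{equation}
with equality for the uniform law.

Take every $F_x$ uniform and put $h_1(x)=\int h(x,x')\mu(dx')$. By the Cauchy--Schwarz inequality,
\[
\mathcal V(h,F)=\frac{1-L^{-2}}{12}\int\frac{h_1^2}{o}\,d\mu\ \ge\ \frac{1-L^{-2}}{12\,\E o(X)} .
\]
Equality requires $h_1\propto o$, and among products this identifies OW.

For the overlap tilt and any $F$, let $d\mu_o=o\,d\mu/\E o(X)$. Let $\overline F=\int F_x\,d\mu_o$ and $\overline G=\int G_x\,d\mu_o$. The law of total variance gives
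\[
\mathcal V(h,F)=\frac1{\E o(X)}\int\var_{F_x}\overline G(Y)\,d\mu_o\le\frac{\var_{\overline F}\overline G(Y)}{\E o(X)} .
\]
Now apply \eqref{e:mid} to $\overline F$. \qed

\medskip
\emph{Theorem \ref{t:aug}.} Condition on the training data and all assignments. The $T_l$ are then independent and identically distributed. Their mean is $\tau$, because $X$ has the same law in both arms. Theorem \ref{t:exact} gives (a).

For (b), $mk_1/n\to\pi$ and $mk_0/n\to1-\pi$ in probability, so $k_1,k_0\to\infty$. The Hoeffding decomposition gives, conditionally,
\[
\var T_l=\frac{\var[\rho_1\{Y(1)\}-\widehat u(X)]}{k_1}+\frac{\var[\rho_0\{Y(0)\}+\widehat u(X)]}{k_0}+O\Big(\frac1{k_1k_0}\Big).
\]
Thus $(n/m)\var T_l\to\Sigma(u)$ in probability. McDiarmid's inequality bounds the fourth central moment of $T_l$ by $C(1/k_1+1/k_0)^2$. Lyapunov's theorem then gives asymptotic normality, and Chebyshev's inequality gives $9n\hsig^2\to\Sigma(u)$ in probability. Hence $\delta=O_p(n^{3/2}/m^2)=o_p(1)$. Also $(\overline T+1)/3\to(\tau+1)/3\in[1/3,2/3]$. Theorem \ref{t:wald}(a) completes (b).

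For (c), the efficient influence function for $\tau$ is (Mao, 2018)
\[
\frac Z\pi\{\rho_1(Y)-\mu_1(X)\}+\frac{1-Z}{1-\pi}\{\rho_0(Y)-\mu_0(X)\}+\mu_1(X)+\mu_0(X)-2\tau .
\]
With the stated $u$, it equals $\{\rho_1(Y)-u(X)\}/\pi-2\tau$ when $Z=1$, and $\{\rho_0(Y)+u(X)\}/(1-\pi)-2\tau$ when $Z=0$. Each expression has mean zero in its arm, so the variance is $\Sigma(u)$. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bickel, P. J., Chibisov, D. M. and van Zwet, W. R. (1981). On efficiency of first and second order. \emph{International Statistical Review} 49, 169--175.

Brunner, E. and Munzel, U. (2000). The nonparametric Behrens--Fisher problem: asymptotic theory and a small-sample approximation. \emph{Biometrical Journal} 42, 17--25.

Buyse, M. (2010). Generalized pairwise comparisons of prioritized outcomes in the two-sample problem. \emph{Statistics in Medicine} 29, 3245--3257.

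Cao, Z., Zuo, S., Baumann, M. R., Plourde, K., Heagerty, P., Tong, G. and Li, F. (2025). Covariate-adjusted win statistics in randomized clinical trials with ordinal outcomes. arXiv:2508.20349.

Chen, X. and Li, F. (2026). Design-based theory for covariate adjustment in generalized pairwise comparisons. arXiv:2602.18383.

Chung, E. and Romano, J. P. (2016). Asymptotically valid and exact permutation tests based on two-sample U-statistics. \emph{Journal of Statistical Planning and Inference} 168, 97--105.

Crump, R. K., Hotz, V. J., Imbens, G. W. and Mitnik, O. A. (2009). Dealing with limited overlap in estimation of average treatment effects. \emph{Biometrika} 96, 187--199.

Fang, X. and Li, F. (2026). Doubly robust win statistics for hierarchical survival endpoints in individual- and cluster-randomized trials. arXiv:2611.05853.

Geyer, C. J. and Meeden, G. D. (2005). Fuzzy and randomized confidence intervals and $p$-values. \emph{Statistical Science} 20, 358--366.

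Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society} 56, 13--20.

Hodges, J. L. and Lehmann, E. L. (1970). Deficiency. \emph{Annals of Mathematical Statistics} 41, 783--801.

Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables, with applications. \emph{Annals of Statistics} 11, 286--295.

\emph{Leave-one-out testing by betting} (2026). arXiv:2612.40567.

Li, F., Morgan, K. L. and Zaslavsky, A. M. (2018). Balancing covariates via propensity score weighting. \emph{Journal of the American Statistical Association} 113, 390--400.

Lou, Z., Shao, J., Ye, T., Wang, T., Yi, Y. and Du, Y. (2026). Covariate adjustment for Wilcoxon two sample statistic and test. arXiv:2602.16040.

Mao, L. (2018). On causal estimation using U-statistics. \emph{Biometrika} 105, 215--220.

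Martinez-Taboada, D. and Ramdas, A. (2026). Gaussian-efficient testing by betting on the mean of bounded data. arXiv:2608.21694.

Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.

Pocock, S. J., Ariti, C. A., Collier, T. J. and Wang, D. (2012). The win ratio: a new approach to the analysis of composite endpoints in clinical trials based on clinical priorities. \emph{European Heart Journal} 33, 176--182.

Romano, J. P. and Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. \emph{Annals of Statistics} 28, 756--778.

Schlag, K. H. (2008). A new method for constructing exact tests without making any assumptions. Working paper, Universitat Pompeu Fabra.

Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.

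Xu, H. and Tan, T. (2026). Sharp identification and finite-sample inference for AUC from binned data. arXiv:2611.41458.

Zhang, B., Thomas, L. E., Wu, Y., Du, Y. and Wang, T. (2026). Covariate adjustment for time-restricted marginal win statistics in randomized trials: assumption-lean inference and guaranteed efficiency gain. arXiv:2611.04302.

Zhu, Y. and Duchi, J. C. (2026). Finite-sample nonparametric mean tests: leave-one-out duality and asymptotic optimality. arXiv:2609.05360.
\par}

\end{document}
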